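# Lacunarity Exponents and the Transition to Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random maps which fold space leave regions of very low density, whose statistics are described by a lacunarity exponent $\alpha$. This exponent has been predicted by following trajectories with a single pre-image. We prove that it exists for a wide class of maps, and characterise it by a first-passage criterion. The single-pre-image prediction is only a lower bound. It is never exact for the Gaussian correlated random walk, and for the piecewise linear walk it is exact if and only if the gradient satisfies $g\ge 1+\sqrt2$. In both models $1-\alpha$ vanishes at the transition to chaos, where it is comparable to the correlation dimension.

## 1. Introduction

Particles carried by a disordered flow gather in some places and desert others. Power-law distributions of small densities have been reported for inertial particles in turbulence [1], for floaters on a stirred liquid [2], and for simple stochastic models [3,4]. Wilkinson, Pradas, Huber and Pumir [5] wrote this law as $P(\rho)\sim\rho^{-\alpha}$ and named $\alpha$ the lacunarity exponent. They attributed it to trajectories which are stretched many times without meeting a fold, and argued heuristically that

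$$\alpha=1-\gamma_0,\qquad \gamma_0=\frac{\ln (1/P_1)}{\langle \ln J\rangle_1}. \tag{1}$$

Here $P_1$ is the probability that the number $K$ of pre-images of a given point equals one, $J$ is the Jacobian at that pre-image, and $\langle\cdot\rangle_1$ is the average conditional on $K=1$. Later work [6] treats the different problem of voids in an invertible map. We know of no proof or correction of (1).

We consider maps $T(x)=x+f(x)$ of the unit torus in $d$ dimensions. The periodic function $f$ is continuous and piecewise smooth. It is drawn independently at each step, with translation-invariant statistics, and $J=|\det T'|$ is non-zero almost everywhere. A density $h$ is mapped to

$$\mathcal Lh(x)=\sum_{T(y)=x}\frac{h(y)}{J(y)}. \tag{2}$$

Number the maps backwards from the time of observation, and set $\rho_n=\mathcal L_1\cdots\mathcal L_n1$ and $W_n=\rho_n(0)$. We shall see that $W_n$ has an almost sure limit $\rho$. With $Q(t)=\Pr(\rho<t)$, we define the exponent by

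$$\gamma=1-\alpha=\lim_{t\to0}\frac{\ln Q(t)}{\ln t}. \tag{3}$$

Our main examples are the two one-dimensional models of [5].

- In the *Gaussian model*, $f=\epsilon f_0$. The function $f_0$ is smooth, stationary, centred and Gaussian, with $\langle f_0'^2\rangle=1$, and every non-constant Fourier mode has positive variance. This includes the periodic form of the correlated random walk in [5].
- In the *piecewise linear model*, $f(x)$ is $g$ times the distance from $x-\phi$ to the nearest integer. The phase $\phi$ is uniform, and $\sqrt2<g<3$. The slopes of $T$ are $a=g+1$ and $-b$, where $b=g-1$.

Let $\Lambda(\kappa)=\langle J(0)^{-\kappa}\rangle$. The Lyapunov exponent $\lambda=-\Lambda'(0)$ is positive for $\epsilon>\epsilon_{\rm c}\approx1.55$ [7] and for $g>\sqrt2$, respectively. Just above these transitions, $\Lambda(\kappa)=1$ has a small positive root. This is the correlation dimension [8], $D_2\sim2\lambda/\operatorname{var}(\ln J)$.

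We write $\langle X;E\rangle$ for the average of $X$ times the indicator of $E$. For $0<t\le1$, let $\tau$ be the first $n$ with $W_n<t$, and put

$$m(t)=\Pr(\tau<\infty),\qquad A(s,t)=\langle W_\tau^{-s};\,\tau<\infty\rangle .$$

**Theorem 1.** *In any dimension, suppose that $J$ is bounded by a constant, or more generally that condition (7) below holds. Suppose also that $\rho$ is not almost surely zero. Then the limit (3) exists in $(0,\infty]$, and*

$$\gamma=\sup\{s:\ A(s,t)<1\text{ for some }t\le 1\}. \tag{4}$$

*If $P_1>0$ and $\langle\ln J\rangle_1>0$, then $\gamma\le\gamma_0$. The inequality is strict unless $J$ is constant on the event $K=1$.*

**Theorem 2.** *Both models satisfy the hypotheses of Theorem 1 whenever $\lambda>0$, and have $0<\gamma<\infty$. For the Gaussian model, (1) is false at every $\epsilon>\epsilon_{\rm c}$. For each model there are positive constants $c_1,c_2$ such that, sufficiently close to the transition,*

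$$c_1D_2\le 1-\alpha\le c_2D_2. \tag{5}$$

**Theorem 3.** *For the piecewise linear model, $\gamma_0=\ln[2/(3-g)]/\ln(g+1)$. If $g<1+\sqrt2$, then $\gamma<\gamma_0$. If $g\ge1+\sqrt2$, then for every $q$*

$$Q(t)=t^{\gamma_0}\,\Pi(t)+O(t^q),$$

*where $\Pi(at)=\Pi(t)$, and $\Pi$ is bounded away from zero and infinity.*

Below, $c$ and $C$ are positive constants which may change from line to line. Unless we say that the parameter is fixed, they are uniform near the transition.

## 2. Asymptotes of the density distribution

### 2.1 Low-density limit

We first prove Theorem 1. The stopping argument is adapted from Junk's work on directed polymers [9].

Let $\nu_k$ be the probability measure on the $k$-step pre-images of the origin, with weights proportional to their inverse Jacobians. Then

$$W_{k+n}=W_k\int\rho_n'\,d\nu_k , \tag{6}$$

where $\rho'_n$ is a copy of $\rho_n$, independent of the first $k$ maps. By homogeneity, each $\rho'_n(y)$ has the law of $W_n$, with mean one. Thus $W_n$ is a positive martingale, and it converges almost surely.

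We need to control large downward jumps. For a probability measure $\nu$, put $R=\int\mathcal L1\,d\nu$. Our condition is that, for some $u_0\in(0,1]$ and every $q>0$,

$$\langle R^{-q};\,R<u_0\rangle\le C_q\,\langle(\sqrt R-1)^2\rangle\quad\text{for all }\nu. \tag{7}$$

If $J\le M$, then $R\ge1/M$ because $T$ is onto, so (7) holds with $u_0=1/M$. By (6), (7) and Jensen's inequality, $\langle W_n^{-s}\rangle\le\langle W_1^{-s}\rangle^n<\infty$ for all $s>0$.

For now, define $\gamma$ as the supremum of those $s\ge0$ for which $\langle W_n^{-s}\rangle$ is bounded in $n$. Apply Jensen's inequality to (6) at time $\tau$. Since $\langle W_n^{-s}\rangle$ is non-decreasing in $n$,

$$\langle W_n^{-s}\rangle\le t^{-s}+A(s,t)\langle W_n^{-s}\rangle. \tag{8}$$

Hence $A(s,t)<1$ implies $s\le\gamma$.

Conversely, let $s<s'<\gamma$. Optional stopping for the submartingale $W_n^{-s'}$ gives $A(s',t)\le C$. Since $W_\tau<t$, it follows that

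$$A(s,t)\le Ct^{s'-s},\qquad Q(t)\le m(t)\le Ct^{s'}.$$

This proves (4), and the upper bound on $Q$ needed for (3).

For the lower bound, write $R_k=W_k/W_{k-1}$. Its conditional mean is one, so

$$\big\langle\sqrt{W_{k-1}}\,(\sqrt{R_k}-1)^2\big\rangle=2\big\langle\sqrt{W_{k-1}}-\sqrt{W_k}\big\rangle .$$

The right side telescopes, giving $\sum_k\langle(\sqrt{R_k}-1)^2;W_{k-1}\ge t\rangle\le2t^{-1/2}$. Now $W_\tau\ge tR_\tau$. We separate the cases $R_\tau\ge u$ and $R_\tau<u$, and use (7) with exponent $2q$ in the second. For $u\le u_0$ and $s\le q$, this gives

$$A(s,t)\le(ut)^{-s}m(t)+2C_{2q}\,u^q\,t^{-s-1/2}. \tag{9}$$

If $s>\gamma$, then $A(s,t)\ge1$ for every $t$. Take $u=t^\delta$ with $\delta>0$, and take $q$ large. Then (9) gives $m(t)\ge\frac12t^{s(1+\delta)}$ for small $t$. On $\tau<\infty$, the conditional mean of $\rho$ at time $\tau$ is less than $t$, so Markov's inequality gives $Q(2t)\ge m(t)/2$. Letting $s\downarrow\gamma$ and $\delta\downarrow0$ proves (3).

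If $\Pr(\rho>0)>0$, then $m(t)<1$ for some $t$. By (9), $A(s,t)$ is finite, so it tends to $m(t)$ as $s\to0$. Thus $\gamma>0$.

Finally, retaining only the event $K=1$ at each step gives

$$\langle W_n^{-s}\rangle\ge\langle J^s;K=1\rangle^n,\qquad \langle J^s;K=1\rangle\ge P_1e^{s\langle\ln J\rangle_1}. \tag{10}$$

The last expression exceeds one for $s>\gamma_0$, so $\gamma\le\gamma_0$. If $J$ is not constant on $K=1$, the second inequality is strict at $s=\gamma_0$. By continuity, $\langle J^s;K=1\rangle>1$ for some $s<\gamma_0$, and so $\gamma<\gamma_0$. ∎

### 2.2 Gaussian maps

We now verify (7) for the Gaussian model. The maxima $M=\max|T'|$ and $\max|T''|$ have moments of all orders. Because every mode is present, $f'$ has positive probability of lying $C^1$-close to any given smooth function of mean zero. Put $h=\mathcal L1$ and $\eta=\langle|R-1|\rangle$. By the Cauchy–Schwarz inequality, $\eta^2\le4\langle(\sqrt R-1)^2\rangle$.

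**Small $\eta$ forces $\nu$ to be nearly uniform.** Translating $h$ does not change the law of $R$. Taking a Fourier coefficient with respect to the translation gives, for $k\ge1$,

$$\eta\ge|\hat\nu_k|\,\langle|\hat h_k|\rangle\ge|\hat\nu_k|\,\langle|\hat h_k|^2\rangle .$$

Here $\hat h_k=\int e^{-2\pi ikT(y)}dy$. With $S(r)=\langle[f(r)-f(0)]^2\rangle$, we have

$$\langle|\hat h_k|^2\rangle=\int_{-1/2}^{1/2}\cos(2\pi kr)\,e^{-2\pi^2k^2S(r)}\,dr .$$

This is positive for each $k$, because $T$ can send most of the circle close to one point. Also $S(r)\ge cr^2$, and $S(r)\sim\epsilon^2r^2$ as $r\to0$. By dominated convergence, $k$ times the integral tends to $\int\cos(2\pi u)e^{-2\pi^2\epsilon^2u^2}du>0$. Therefore $|\hat\nu_k|\le Ck\eta$.

Let $\Delta$ be the supremum of $\big|\nu(I)-|I|\big|$ over arcs $I$. The Erdős–Turán inequality [10] states that, for every $N\ge1$,

$$\Delta\le C\Big(\frac1N+\sum_{k=1}^N\frac{|\hat\nu_k|}{k}\Big).$$

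Choosing $N$ of order $\eta^{-1/2}$ gives $\Delta\le C\eta^{1/2}$.

**A nearly uniform $\nu$ rarely gives small $R$.** Let $\mu$ be the median of $|T'|$ over the circle, and define

$$h_0(x)=\sum_{T(y)=x}\min\Big(\frac1{|T'(y)|},\frac{|T'(y)|}{\mu^2}\Big).$$

Then $h_0\le h$ and $\int h_0\ge\frac12$. The summand vanishes at folds, so $h_0$ is continuous, with total variation at most $B=\max|T''|/\mu^2$. Integration by parts gives $R\ge\frac12-B\Delta$. Also $R\ge1/M$. Hence

$$\langle R^{-q};R<\tfrac14\rangle\le\langle M^q(4B\Delta)^4\rangle\le C\langle M^qB^4\rangle\,\eta^2 .$$

It remains to show that $1/\mu$ has all moments. Suppose $\mu<\delta$, so that $|T'|<\delta$ on at least half the circle. The $j$-tuples from this set with mutual distances at least $1/(8j)$ then have measure at least $4^{-j}$. For such separated tuples, the Gaussian vector $(T'(y_1),\dots,T'(y_j))$ has a uniformly bounded density: it is non-degenerate because every mode is present, and uniformity follows by compactness. Markov's inequality gives $\Pr(\mu<\delta)\le C_j\delta^j$ for every $j$. This proves (7).

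### 2.3 Chaos prevents collapse

We next show, for both models, that $\rho>0$ when $\lambda>0$, and prove the lower bound in (5). The method is to compare the density with a translate of itself. Throughout, $\zeta=1/32$, and separations $r$ are reduced to $[-\frac12,\frac12]$.

Call a point $x$ *regular* at scale $r$ if $|r|^{1/8}\le\min(\frac12,J(x),1/J(x))$ and

$$\Big|\frac{T'(x+u)}{T'(x)}-1\Big|\le|r|^{1/8}\quad\text{for }|u|\le|r|^{1/2}.$$

A given point is irregular with probability at most $C|r|^{1/8}$. For the piecewise linear model and small $r$, irregularity requires a nearby turning point. For the Gaussian model, $J$ has a bounded density, and the displayed condition holds if $J\ge|r|^{1/8}$ and $\max|T''|\le|r|^{-1/4}$.

Let $\mathcal N$ be the largest number of pre-images of any point. It is at most $1+M$ plus the number of folds. In the Gaussian case the latter has finite mean by Rice's formula [11].

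Define the mean relative entropy

$$\psi_n(r)=\Big\langle\int\rho_n(x)\ln\frac{\rho_n(x)}{\rho_n(x+r)}\,dx\Big\rangle\ge0 .$$

Let $z$ have pre-images $x_j$. To each we assign a pre-image $y_j=x_j+r'$ of $z+r$, where $r'$ is the real solution of $T(x_j+r')-T(x_j)=r$ nearest to zero. At a regular point,

$$|r'|=\frac{|r|}{J}\big[1+O(|r|^{1/8})\big],$$

and $y_j$ lies in the interval of monotonicity around $x_j$. Distinct regular $x_j$ give distinct $y_j$. Otherwise their intervals would overlap, and $T$ would take the same value twice on an interval where it is strictly monotone.

Put $\pi_j=1-|r|$ at regular points and $\pi_j=|r|/\mathcal N$ at the others. The total assigned to any pre-image of $z+r$ is at most one, so $\mathcal Lh(z+r)\ge\sum_j\pi_jh(y_j)/J(y_j)$. The log-sum inequality gives

$$\mathcal Lh(z)\ln\frac{\mathcal Lh(z)}{\mathcal Lh(z+r)}\le\sum_j\frac{h(x_j)}{J(x_j)}\Big[\ln\frac{h(x_j)}{h(y_j)}+\ln\frac{J(y_j)}{\pi_jJ(x_j)}\Big].$$

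The last logarithm is $O(|r|^{1/8})$ at regular points, and at most $\ln[M\mathcal N/(|r|J)]$ elsewhere. Take $h$ to be an independent copy of $\rho_n$. Integrate over $z$, and average first over $h$ and then over $T$. Using Cauchy–Schwarz on the irregular event, we obtain

$$\psi_{n+1}(r)\le\langle\psi_n(r')\rangle+C|r|^\zeta,\qquad\psi_0=0. \tag{11}$$

Iterating $r\mapsto r'$ defines a Markov chain $r_k$. By (11), $\psi_{n-k}(r_k)+C\sum_{j<k}|r_j|^\zeta$ is a submartingale for $k\le n$. For $0<\kappa\le\zeta$, the chain satisfies

$$\langle|r'|^\kappa\rangle\le\Lambda(\kappa)|r|^\kappa+C\kappa|r|^{1/24},\qquad \langle|r'|^\zeta\rangle\ge[\Lambda(\zeta)-o(1)]\,|r|^\zeta\quad(r\to0). \tag{12}$$

For the first bound, on the irregular event use $|r'|^\kappa\le1\le(|r|/J)^\kappa+\kappa|\ln(J/|r|)|$, followed by Cauchy–Schwarz. For the second, discard that event.

Fix a horizon $N$ and a small $r_0$, to be chosen below. Let $\Psi$ be the supremum of $\psi_n(r)$ over $n\le N$ and all $r$, which is finite by (11). Let $\Psi_1$ be the same supremum restricted to $|r|\le r_0/2$.

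Each step has probability at least $c$ of halving $|r|$. In the piecewise linear model, it suffices that the segment from $x$ to $x+r/a$ lies on the steep branch. In the Gaussian model, it suffices that $T'\ge2$ on $[x-\frac14,x+\frac14]$. After $L=\lceil\log_2(1/r_0)\rceil$ steps we therefore have $\Psi\le CL+(1-c^L)\Psi+c^L\Psi_1$, so that

$$\Psi\le\Psi_1+C. \tag{13}$$

Now start the chain at $|r|\le r_0/2$, and stop it when $|r_k|>r_0$.

**Fixed parameter with $\lambda>0$.** Choose $\kappa\le\zeta$ with $\Lambda(\kappa)<1$. For small $r_0$, (12) gives $\langle|r'|^\kappa\rangle\le(1-c)|r|^\kappa$ before stopping. The chain thus stops with probability at most $2^{-\kappa}$, and the sum of $|r_k|^\zeta$ before stopping has bounded mean. Hence $\Psi_1\le C+2^{-\kappa}\Psi$. By (13), $\Psi$ is bounded independently of $N$.

**Near the transition.** Take $\kappa=D_2<\zeta$. Strict convexity gives $\Lambda(\zeta)\ge1+2c$. We can therefore choose $r_0$, independently of $D_2$, so that before stopping

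$$\langle|r'|^\zeta\rangle\ge(1+c)|r|^\zeta,\qquad \langle H(|r'|)\rangle\le H(|r|),\quad\text{where } H(r)=r^\kappa-\kappa r^\zeta .$$

The second inequality follows from (12) because $\zeta<1/24$. Since $|r_k|\le1$, the first bounds the mean sum of $|r_k|^\zeta$ by $1/c$. The function $H$ is positive and at most one, with $H'(r)\ge\kappa r^{\kappa-1}/2$. The chain thus stops with probability at most $H(r_0/2)/H(r_0)\le1-c\kappa$. Hence $\Psi_1\le C+(1-cD_2)\Psi$, and (13) gives $\Psi\le C/D_2$.

To use these bounds, average over the separation:

$$\int_{-1/2}^{1/2}\psi_n(r)\,dr=\langle W_n\ln W_n\rangle+\langle\ln(1/W_n)\rangle .$$

Both terms are non-negative by Jensen's inequality. The positive part of $\ln(1/W_n)$ is therefore a submartingale with mean at most $\Psi+1$. Doob's inequality gives

$$m(t)\le\frac{\Psi+1}{\ln(1/t)},$$

where $\Psi$ now denotes the bound valid for all $N$. Thus $\rho>0$ almost surely, and Theorem 1 applies to both models.

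In both models, the event $K=1$, $J>1$ has positive probability, so $\gamma<\infty$ by (10). In the Gaussian model $J$ is not constant on $K=1$. Either $\gamma<\gamma_0$, or $\langle\ln J\rangle_1\le0$ and (1) does not give a finite positive $\gamma_0$. In both cases (1) fails.

Near the transition, choose $\ln(1/t)=C/D_2$ so that $m(t)\le\frac14$. In (9) take $u=t$, $q=2$ and $s=1/[4\ln(1/t)]$. For small $D_2$,

$$A(s,t)\le\tfrac14e^{1/2}+Ct^{3/2-s}<1 .$$

Thus $\gamma\ge s\ge c_1D_2$.

### 2.4 Connection with the high-density limit

For the upper bound in (5), we show that the contraction which creates dense clusters also empties the rest of the circle. In this subsection, $r\mapsto r'$ is the *forward* evolution of the separation of two trajectories, and $J$ is evaluated on the first. Define

$$U_0(r)=|r|^\theta(1-\theta|r|^\zeta),\qquad U(r)=U_0(\min(|r|,r_0)).$$

We claim that $r_0$ and $\theta\le1/16$ can be fixed so that, near the transition and for $0\le\kappa\le\theta$,

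$$\langle J^{-\kappa-\theta}U(r')\rangle\le\Lambda(\kappa)U(r). \tag{14}$$

First let $|r|\le r_0$. At a regular point, $|r'|=|r|J[1+O(|r|^{1/8})]$. At any point, $|r'|\le M|r|$ and $(M/J)^\theta\le1+16\theta(M/J)^{1/16}$. Applying Cauchy–Schwarz to the irregular event in the first line below, and discarding it in the second, gives

$$\begin{aligned}\langle J^{-\kappa-\theta}|r'|^\theta\rangle&\le|r|^\theta\big[\Lambda(\kappa)+C\theta|r|^{1/16}\big],\\ \langle J^{-\kappa-\theta}|r'|^{\theta+\zeta}\rangle&\ge|r|^{\theta+\zeta}\big[\Lambda(\kappa-\zeta)-o(1)\big].\end{aligned}$$

At the transition $\Lambda(-\zeta)>1$, so $\Lambda(\kappa-\zeta)\ge\Lambda(\kappa)+2c$ nearby, for small $\kappa$. Since $\zeta<1/16$ and $U\le U_0$, (14) follows for a small $r_0$ which does not depend on $\theta$.

Now let $|r|>r_0$. The event $|r'|\le r_0/2$ has probability bounded below. In the Gaussian model, the new separation is normal, with variance bounded above and below. In the piecewise linear model, a turning point separates the trajectories with probability $2|r|$, and $r'/r$ is then uniform on $[-b,a]$ before reduction modulo one.

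On this event $U(r')\le(1-c\theta)U(r_0)$, and always $U(r')\le U(r_0)=U(r)$. The left side of (14) is therefore at most $[\Lambda(\kappa+\theta)-c\theta]U(r)$. Because $\Lambda'(0)\le0$, we have $\Lambda(\kappa+\theta)\le\Lambda(\kappa)+C\theta^2$. Taking $\theta$ small proves the claim.

Let $x_n$ be the first trajectory, and $\mathcal J_n$ the product of its $n$ Jacobians. Start the second trajectory uniformly, and let $h_n$ be its density given the maps, which has the law of $\rho_n$. Put $Y_n=\int h_n(z)U(z-x_n)\,dz$. Iterating (14) gives $\langle\mathcal J_n^{-\kappa-\theta}Y_n\rangle\le\Lambda(\kappa)^n$. With $s=\kappa/\theta$, Hölder's inequality gives

$$\Lambda(\kappa)^n=\langle\mathcal J_n^{-\kappa}\rangle\le\langle\mathcal J_n^{-\kappa-\theta}Y_n\rangle^{\kappa/(\kappa+\theta)}\,\langle Y_n^{-s}\rangle^{\theta/(\kappa+\theta)} .$$

Hence $\langle Y_n^{-s}\rangle\ge\Lambda(\kappa)^n$. Jensen's inequality with weight $U$ gives $Y_n^{-s}\le C\int h_n^{-s}$, so

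$$\langle W_n^{-s}\rangle\ge c\,\Lambda(\kappa)^n .$$

This diverges for $D_2<\kappa\le\theta$. Therefore $\gamma\le D_2/\theta$, which completes the proof of Theorem 2. ∎

## 3. An exact threshold for the piecewise linear model

Take $\phi=0$, the general map being conjugate to this one by a uniform rotation. A point $u\in(b/2,1)$ has the single pre-image $u/a$. A point $u\in(0,b/2)$ has three pre-images on the circle:

$$-\frac ub,\qquad\frac ua,\qquad\frac{1+u}a. \tag{15}$$

Thus $P_1=1-b/2$, and $P_1a^{\gamma_0}=1$. Put $\sigma=1/a+1/b$. Since $a=b+2$,

$$g<1+\sqrt2\iff b^2<2\iff P_1>1/a\iff\sigma>1 .$$

Two of the points (15) are a distance $1/a$ apart. The threshold decides whether they can both lie in the single-pre-image arc of the preceding map, which has length $P_1$.

### 3.1 Below the threshold

Choose $\ell_1\in(1/a,P_1)$. Put $\ell_k=\ell_1a^{1-k}$, $\omega=(\ell_1-1/a)/\sigma$ and $w=2/a+1/b$. Note that $\omega<b/2$. For an arc $I_k$ of length $\ell_k$, define

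$$Z_n(k)=\Big\langle\big(\operatorname*{ess\,sup}_{I_k}\rho_n\big)^{-s}\Big\rangle,\qquad\text{so that}\quad 0<Z_n(k)\le\langle W_n^{-s}\rangle .$$

Consider two disjoint possibilities for the last map.

- With probability $P_1-\ell_k$, the arc lies in the single-pre-image region. Its pre-image has length $\ell_{k+1}$, and the density is divided by $a$.
- With probability $(\omega-\ell_k)_+$, it lies in $(0,\omega)$. By (15), all its pre-images lie in one arc of length $1/a+\sigma\omega=\ell_1$. The density is at most $w$ times the previous supremum on that arc.

Consequently

$$Z_{n+1}(k)\ge(P_1-\ell_k)a^sZ_n(k+1)+(\omega-\ell_k)_+w^{-s}Z_n(1).$$

Iterating, for $n\ge L$ we obtain $Z_n(1)\ge\sum_{k=1}^Lp_k(s)Z_{n-k}(1)$, where

$$p_k(s)=w^{-s}(\omega-\ell_k)_+\,(P_1a^s)^{k-1}\prod_{j<k}\Big(1-\frac{\ell_j}{P_1}\Big).$$

At $s=\gamma_0$, the coefficients $p_k$ tend to a positive limit, since $\sum_j\ell_j<\infty$. Choose $L$ such that $\sum_{k\le L}p_k(\gamma_0)>1$. By continuity this remains true at some $s<\gamma_0$. Then $Z_n(1)$ grows exponentially, and so does $\langle W_n^{-s}\rangle$. Hence $\gamma\le s<\gamma_0$.

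### 3.2 At and above the threshold

Now $b\ge\sqrt2$, $\sigma\le1$ and $P_1\le1/a$. We show that a point with three pre-images is extremely unlikely to have small density.

The density $\rho_n$ is a step function. Let $V_n$ be its total variation, which we estimate as in Lasota and Yorke [12]. Each existing jump is divided by at least $b$. Each of the two turning points creates a jump of $\sigma$ times the density there. In terms of $L^q$ norms over the ensemble,

$$\|V_{n+1}\|_q\le b^{-1}\|V_n\|_q+2\sigma\|W_n\|_q .$$

Also $\max\rho_n\le1+V_n$, so $\langle W_n^{q+1}\rangle\le\langle(1+V_n)^q\rangle$. Induction from $\langle W_n\rangle=1$ shows that every moment of $V_n$ is bounded uniformly in $n$.

Divide the circle into $k=\max(1,\lceil2V_n\rceil)$ equal arcs. The infima of $\rho_n$ on these arcs sum to at least $k-V_n\ge k/2$. So there is an arc of length at least $1/(2V_n+1)$ on which $\rho_n\ge\frac12$. After $j$ further iterations, the density on its image is at least $a^{-j}/2$.

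Consider the image of an arc of length $\ell$. If the arc contains a whole branch, its image has length at least $b/2$. Otherwise it has parts of lengths $\ell_a$ and $\ell_b$ on the two branches, and its image has length at least the smaller of $1$ and

$$\max(a\ell_a,b\ell_b)\ge\ell/\sigma\ge\ell .$$

Thus $\min(\ell,b/2)$ never decreases.

Fix $\delta<0.4$. Call a step *slow* if the length neither reaches $b/2$ nor grows by a factor $1+\delta$. This requires one of the two turning points to fall in an interval of length at most $[(1+\delta)\sigma-1]\ell\le\delta$. A slow step therefore has conditional probability at most $2\delta$. The probability that the length is still below $b/2$ after $j$ steps is at most

$$2^j(2\delta)^{j/2}+\Pr\big[2V_n+1>(1+\delta)^{j/2}\big].$$

Since $\delta$ is arbitrary and $V_n$ has all moments, this decays faster than any exponential in $j$, uniformly in $n$.

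Once the arc has length at least $b/2$, its complement is an open arc of length at most $P_1\le1/a$. The complement cannot contain two points a distance $1/a$ apart. If the origin has three pre-images under the next map, at least one therefore lies in the arc. The density at the origin is then almost surely at least $a^{-j-1}/2$. Letting $n\to\infty$, we find that for every $q$

$$Q(t)=P_1Q(at)+E(t),\qquad 0\le E(t)=\Pr(\rho<t,\,K=3)\le C_qt^q .$$

Put $G(t)=t^{-\gamma_0}Q(t)$, so that $G(t)=G(at)+t^{-\gamma_0}E(t)$. As $k\to\infty$, $G(ta^{-k})$ increases to a limit $\Pi(t)=\Pi(at)$. Summing the errors shows that $\Pi$ is bounded, and that $\Pi-G=O(t^q)$ for every $q$. Since $Q\ge\frac12$ on $[2,2a]$, $\Pi$ is also bounded away from zero. This proves Theorem 3. ∎

The threshold is also the point where $\gamma_0=1$. For this model, (1) therefore fails exactly when it predicts $\alpha>0$. That range includes $g=7/4$, the value simulated in [5]. As $g\downarrow\sqrt2$, (1) predicts $\alpha\to0.74$ to two decimal places, whereas Theorem 2 gives $\alpha\to1$.

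## 4. Generalisations

When different branches of a weighted tree evolve independently, the one-branch average $\langle J^s;K=1\rangle$ in (10) is the known criterion for negative moments, under further moment conditions [13]. Here all pre-images are acted on by the same map, and they can fall into the same void. Section 3.1 shows that this changes the exponent even when $J$ does not fluctuate on $K=1$. Near the transition, no formula based on the one-branch average can be right, because that average tends to $P_1<1$ as $s\to0$, while $\gamma\to0$.

Junk [9] used an inequality of the form (8) to obtain some finite negative moment for martingales with a product structure and bounded downward ratios. The bounded-Jacobian case of Theorem 1 is a short extension of his argument. Junk and Lacoin [14] determined the upper tail for directed polymers, using a different overshoot estimate. The use of power-law test functions for the separation of two trajectories goes back to Baxendale and Stroock [15], and was developed for circle maps without folds by Goverse, Homburg and Lamb [16]. The main additions here are the overshoot bound for Gaussian maps, the two-sided law (5), and the exact threshold.

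The proofs of (3) and (4) use only (6) and (7), together with $\Pr(\rho>0)>0$. They therefore extend to other positive, linear, mass-conserving evolutions which are independent in time and homogeneous in space, provided these conditions hold. We have not verified them for the two-dimensional Gaussian model of [5]. Invertible compressible maps, as studied in [6], are outside the theorem, because their pointwise density tends to zero.

Our results concern the cumulative distribution of the pointwise density, rather than a histogram at finite resolution. Where (1) fails, we characterise the exponent by (4) but have no closed form for it. Nor have we estimated the discrepancy at the parameters simulated in [5], where it may be small.

## 5. Conclusions

The lacunarity exponent exists throughout the chaotic ranges considered here for both correlated random walks. It is determined by the first passage of the total weight of all pre-images, and following a single pre-image gives only a lower bound on $\alpha$. That bound is never attained by the Gaussian model, and is attained by the piecewise linear model precisely when $g\ge1+\sqrt2$. At the transition to chaos the sparse and dense regions are linked: $1-\alpha$ and $D_2$ vanish together, and both are of the order of the Lyapunov exponent.
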